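# The sharp k-plane inequality without symmetrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Drouot's theorem on the endpoint inequality for the $k$-plane transform: the best constant, the extremizers, and the compactness of radial extremizing sequences. All three follow from two calculus estimates, a second-order Taylor expansion and an integration by parts along the linear heat flow. No rearrangement or concentration-compactness argument is used. The proof also gives compactness of non-radial nonnegative extremizing sequences modulo affine maps.

## 1. Introduction

Let $1\le k\le d-1$, and put
$$n=d+1,\qquad m=k+1,\qquad p=n/m .$$
For an affine $k$-plane $\Pi\subset\mathbb R^d$ let $\mathcal Rf(\Pi)=\int_\Pi f$. Write $\Pi=V+y$, with $V$ a linear subspace and $y\in V^\perp$. The measure $\sigma$ on planes is given by the invariant probability measure in $V$ and Lebesgue measure in $y$. Oberlin–Stein [OS], Drury [Dr1] and Christ [C1] proved that
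$$\|\mathcal Rf\|_{L^{n}(\sigma)}\le A\,\|f\|_{L^p(\mathbb R^d)} \tag{1}$$
with a finite constant. Let $A$ be the best one. A sequence $(f_j)$ is *extremizing* if $\|f_j\|_p=1$ and $\|\mathcal Rf_j\|_n\to A$. For an invertible affine map $L$, write $f^L=|\det L|^{1/p}f\circ L$. Let
$$h(x)=(1+|x|^2)^{-(k+1)/2}.$$

**Theorem.**

(i) *The radial decreasing function $h$ is an extremizer for (1). For every extremizing sequence of nonnegative radial functions $f_j$, there are dilations $L_j$ with $f_j^{L_j}\to h/\|h\|_p$ in $L^p$.*

(ii) *For every $c\ne0$ and every invertible affine map $L$, the function $c\,h\circ L$ is an extremizer.*

(iii) *The best constant is* $\displaystyle A=\Big[2^{k-d}\,\frac{|S^k|^d}{|S^d|^k}\Big]^{1/(d+1)}$.

(iv) *For every extremizing sequence of nonnegative functions $f_j$, there are invertible affine maps $L_j$ with $f_j^{L_j}\to h/\|h\|_p$ in $L^p$.*

Parts (i)–(iii) contain the main theorem of Drouot [D1]. There the $f_j$ in (i) are also assumed nonincreasing, and the conclusion is relative compactness.

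**Previous results and proofs.** Baernstein and Loss [BL] conjectured (ii) and (iii) and proved them for $k=2$. Christ [C2, C3] settled the case $k=d-1$, including (iv). Drouot [D1] treated all $k$, and later proved stability for radial functions [D2]. Flock [F] showed that (ii) lists all extremizers. For general $k$ I know of two routes to the sharp constant.

- Drouot's proof combines a hidden symmetry, the competing symmetries theorem of Carlen and Loss [CL], and Christ's inequality $\|\mathcal Rf\|_n\le\|\mathcal Rf^*\|_n$. The last rests on Drury's identity and a multilinear rearrangement inequality. Part (i) takes a separate argument, using Christ's Lorentz-space estimate, interpolation, Helly's theorem and a compactness lemma of Lieb.
- On the sphere, the sharp inequality becomes the Busemann–Straus–Grinberg inequality for central sections [BS, Gr], in Gardner's version for Borel sets [Ga]. See [R] for the correspondence. Its proof passes through Busemann's sharp random simplex inequality and iterated Steiner symmetrization. It does not address the compactness in (i).

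Christ asked for an approach by flows. Galanos [G] recently obtained partial results for radial functions in the plane.

**What is new.** The proof below uses no symmetrization and does not need to know that an extremizer exists. One argument gives both the constant and the compactness. On the sphere we measure, by a quantity $D(F)$, how far the restrictions of $F$ to great subspheres are from being isotropic. We then show:

1. After a linear change of variables, near-extremizers have small $D(F)$ (Section 3).
2. Up to an error $CD(F)$, the sharp inequality holds even with the $L^1$ norm of $F$ on the right (Section 4).

The tools are changes of variables, the heat equation on the sphere, and uniform convexity of $L^p$. As in [D1], we start from the fact that $A<\infty$; the Appendix gives a short proof of this too. Part (iv) is a by-product. I know of no earlier proof of it for $k<d-1$; compare the discussion of the non-radial problem in [D3, §1].

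**Borrowed ideas.** The passage to the sphere is due to Drury [Dr2]. Lemma 2 is the well-known radial isotropic position (see [Fo]). Normalizing by the symmetry group and then summing second variations is the method of Hersch [H], which Frank and Lieb [FL] applied to the Hardy–Littlewood–Sobolev inequality. Proposition 4 is a quantitative relative of the theorem in [MRS] that an even function with isotropic equatorial restrictions is constant. The last step of its proof adapts P. Stein's proof [S] of the M. Riesz theorem.

Below, functions are Borel, and $c,C$ are positive constants depending only on $k$ and $d$. Spheres, Grassmannians and $SO(n)$ carry their invariant probability measures, while $|S^j|$ denotes the usual surface area. For matrices, $|\cdot|$ is the Hilbert–Schmidt norm. Since $|\mathcal Rf|\le\mathcal R|f|$, it suffices to consider $f\ge0$.

## 2. Passing to the sphere

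Let $F\ge0$ be an even function on $S^{n-1}$. For an $m$-dimensional linear subspace $E\subset\mathbb R^n$, let $TF(E)$ be the mean of $F$ over $S^{n-1}\cap E$.

Extend $F$ to $\mathbb R^n\setminus\{0\}$ with homogeneity $-m$, and put $K_F=\{F>1\}$. In polar coordinates,
$$\|F\|_p^p=\frac{\operatorname{vol}_n(K_F)}{\kappa_n},\qquad TF(E)=\frac{\operatorname{vol}_m(K_F\cap E)}{\kappa_m}, \tag{2}$$
where $\kappa_j$ is the volume of the unit ball of $\mathbb R^j$. Norms of $F$ are always taken on the sphere.

The *lift* of a function $f$ on $\mathbb R^d$ is $F(x,s)=|s|^{-m}f(x/s)$. Up to null sets, every even $F$ is a lift, and the lift of $h$ equals $1$ on the sphere.

**Lemma 1.**

(a) *If $g$ is linear and $|\det g|=1$, then $\|F\circ g\|_p=\|F\|_p$ and $\|T(F\circ g)\|_n=\|TF\|_n$.*

(b) *If $F$ is the lift of $f$, then $\|F\|_p=\|f\|_p/\|h\|_p$ and $\|TF\|_n=\|\mathcal Rf\|_n/\|\mathcal Rh\|_n$.*

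*Proof.* (a) Let $J=J(E)$ be the factor by which $g$ scales volume on $E$. Since $K_{F\circ g}=g^{-1}K_F$, (2) gives the first identity and also $T(F\circ g)(E)=J^{-1}TF(gE)$.

The tangent space of the Grassmannian at $E$ is $\operatorname{Hom}(E,\mathbb R^n/E)$, and $E\mapsto gE$ has differential $H\mapsto gHg^{-1}$. As $g$ scales volume on $\mathbb R^n/E$ by $J^{-1}$, the Jacobian is $J^{-m}J^{-(n-m)}=J^{-n}$. This gives the second identity.

(b) Up to a null set, $K_F=\{s(x,1):0<|s|<f(x)^{1/m}\}$. Let $\Pi$ be at distance $r$ from the origin, and let $E=\operatorname{span}(\Pi\times\{1\})$. The formula for the volume of a cone gives
$$\operatorname{vol}_n(K_F)=\frac2n\int f^p,\qquad \operatorname{vol}_m(K_F\cap E)=\frac2m\sqrt{1+r^2}\;\mathcal Rf(\Pi).$$

We claim that $dE=c(1+r^2)^{-n/2}d\sigma(\Pi)$. Both measures are $O(d)$-invariant, so it suffices to compare the distributions of $r$. Under $\sigma$, the density of $r$ is proportional to $r^{n-m-1}$. Under $dE$, $r$ is the tangent of the angle between $e_n$ and $E$. It is therefore distributed as $|Z|/|Y|$ for a standard Gaussian vector $(Y,Z)\in\mathbb R^m\times\mathbb R^{n-m}$, with density proportional to
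$$\int_0^\infty \rho^{m}(r\rho)^{n-m-1}e^{-(1+r^2)\rho^2/2}\,d\rho=c\,r^{n-m-1}(1+r^2)^{-n/2}.$$
This proves the claim. So both identities in (b) hold up to constant factors, and taking $f=h$ determines the factors. ∎

If $Lx=Mx+b$, the lift of $f^L$ is $F\circ g$, where
$$g(x,s)=|\det M|^{-1/n}(Mx+sb,\ s),\qquad |\det g|=1. \tag{3}$$
Hence $f\mapsto f^L$ preserves both sides of (1).

Let $B$ be the best constant in $\|TF\|_n\le B\|F\|_p$. By Lemma 1(b) and $T1=1$,
$$A=B\,\frac{\|\mathcal Rh\|_n}{\|h\|_p},\qquad 1\le B<\infty. \tag{4}$$
We will show that $B=1$.

Call a set $K\subset\mathbb R^\ell$ of finite positive volume *balanced* if the mean of $xx^{\mathsf T}/|x|^2$ over $K$ is $I/\ell$. Call $F$ balanced if $K_F$ is. In polar coordinates this says
$$\int_{S^{n-1}}F^p\varphi=0,\qquad\text{where }\ \varphi(\theta)=\theta\theta^{\mathsf T}-I/n. \tag{5}$$

**Lemma 2.** *If $K\subset\mathbb R^\ell$ is bounded and has positive volume, then $gK$ is balanced for some $g\in SL(\ell)$.*

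*Proof.* For each $g$ there is a unit vector $e$ with $|gx|\ge\|g\|_{\rm op}|x\cdot e|$ for all $x$. Also $\int_K\log|x\cdot e|\,dx$ is bounded below uniformly in $e$. So the continuous function $g\mapsto\int_K\log|gx|\,dx$ tends to infinity with $\|g\|_{\rm op}$, and has a minimum point $g$ on $SL(\ell)$. Differentiating along $e^{sH}g$ gives $\int_{gK}\langle Hx,x\rangle|x|^{-2}dx=0$ for every traceless $H$. Thus $gK$ is balanced. ∎

Finally, let $P_E$ be the orthogonal projection onto $E$. For $F\in L^p$ define
$$u=TF,\qquad N(E)=\int_{S^{n-1}\cap E}F(\theta)\Big(\theta\theta^{\mathsf T}-\frac{P_E}m\Big)d\theta,\qquad D(F)=\int u^{n-2}|N|^2\,dE .$$
The matrix in parentheses has norm less than $1$, so $|N|\le u$.

## 3. Balanced near-extremizers have small D

**Proposition 3.** *Let $F$ be balanced with $\|F\|_p=1$, and let $\delta=B^n-\|TF\|_n^n$. Then*
$$D(F)\le C(\varepsilon+\delta/\varepsilon^2)\qquad\text{for all }0<\varepsilon\le\tfrac12 .$$

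*Proof.* The matrix $\varphi$ in (5) satisfies $|\varphi|^2=1-\frac1n$. Applying $T$ entrywise, put
$$v=T(F\varphi)=N+u\Big(\frac{P_E}m-\frac In\Big).$$
The matrix $N$ is traceless and $N=P_ENP_E$, so it is orthogonal to both $I$ and $P_E$. Hence
$$|v|^2=|N|^2+\Big(\frac1m-\frac1n\Big)u^2. \tag{6}$$

Fix an entry $\varphi_{ab}$, and consider the even nonnegative functions $F_\pm=F(1\pm\varepsilon\varphi_{ab})$. Then $TF_\pm=u\pm\varepsilon v_{ab}$. Expand by the binomial theorem and average over the two signs. Odd terms cancel and even terms are nonnegative, so
$$\frac12\sum_\pm\|TF_\pm\|_n^n\ \ge\ B^n-\delta+\frac{n(n-1)}2\,\varepsilon^2\int u^{n-2}v_{ab}^2 .$$
On the other hand, Taylor's formula, (5) and $mp=n$ give
$$\|F_\pm\|_p^n=\Big(\int F^p(1\pm\varepsilon\varphi_{ab})^p\Big)^m\le 1+\frac{n(p-1)}2\,\varepsilon^2\int F^p\varphi_{ab}^2+C\varepsilon^3 .$$
Insert these in $\|TF_\pm\|_n^n\le B^n\|F_\pm\|_p^n$, subtract $B^n$, divide by $n\varepsilon^2/2$, and sum over $a,b$. By (6),
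$$(n-1)D(F)+(n-1)\Big(\frac1m-\frac1n\Big)(B^n-\delta)\ \le\ (p-1)\Big(1-\frac1n\Big)B^n+C\Big(\varepsilon+\frac\delta{\varepsilon^2}\Big).$$
Both coefficients of $B^n$ equal $(n-1)(n-m)/(mn)$. These terms cancel, and the proposition follows. ∎

## 4. Small D forces the sharp bound

**Proposition 4.** *For every even $F\ge0$ in $L^p$,*
$$\|TF\|_n^n\le\|F\|_1^n+C\,D(F).$$

*Proof.* Replacing $F$ by $G$ changes $u$ and $N$ by at most $T|F-G|$. So both sides are continuous on $L^p$, and we may assume that $F$ is smooth and positive.

Write $E=\Omega\,\mathbb R^m$ with $\Omega\in SO(n)$, and express $N(E)$ in the basis $\Omega e_1,\dots,\Omega e_m$. Then $u$ and $N$ become smooth functions on $SO(n)$:
$$u(\Omega)=\int_{S^{m-1}}F(\Omega\omega)\,d\omega,\qquad N_{il}(\Omega)=\int_{S^{m-1}}F(\Omega\omega)\Big(\omega_i\omega_l-\frac{\delta_{il}}m\Big)d\omega\quad(i,l\le m).$$
The integrals $\int u^n$ and $D(F)$ can now be taken over $SO(n)$. For $a<b$ let $J_{ab}=e_be_a^{\mathsf T}-e_ae_b^{\mathsf T}$, and put
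$$X_{ab}w(\Omega)=\frac d{ds}\Big|_{s=0}w(\Omega e^{sJ_{ab}}),\qquad |\nabla w|^2=\sum_{a<b}|X_{ab}w|^2,\qquad \Delta=\sum_{a<b}X_{ab}^2 .$$
Each $X_{ab}$ is skew-symmetric with respect to Haar measure.

*Step 1: the gradient of $N$ controls the gradient of $u$.* Since $u$ depends only on $E$, we have $X_{ab}u=0$ if $a,b\le m$ or if $a,b>m$. For $i\le m<a$ and $\omega\in S^{m-1}$ we have $J_{ia}\omega=\omega_ie_a$, so
$$X_{ia}[F(\Omega\omega)]=\omega_i\,dF_{\Omega\omega}(\Omega e_a).$$
Using $\sum_l\omega_l^2=1$, we get
$$\sum_{l=1}^mX_{la}N_{il}=\int_{S^{m-1}}\Big(\omega_i-\frac{\omega_i}m\Big)\,dF_{\Omega\omega}(\Omega e_a)\,d\omega=\Big(1-\frac1m\Big)X_{ia}u .$$
Since $m\ge2$, the Cauchy–Schwarz inequality gives the pointwise bound
$$|\nabla u|^2\le4m\,|\nabla N|^2. \tag{7}$$

*Step 2: heat flow.* Let $F$ evolve by the heat equation on $S^{n-1}$. It stays smooth and positive, and converges uniformly to the constant $\mu=\|F\|_1$. So (7) holds at all times, and $u\to\mu$ and $N\to0$ uniformly as $t\to\infty$.

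The spherical Laplacian is $\sum_{a<b}(x_a\partial_b-x_b\partial_a)^2$, and it commutes with rotations. Hence $\Delta[F(\Omega\omega)]=(\Delta_{S^{n-1}}F)(\Omega\omega)$, and both $u$ and $N$ solve $\partial_tw=\Delta w$. For any nowhere vanishing vector-valued solution $w$, integration by parts gives
$$-\frac d{dt}\int|w|^n=n\int|w|^{n-2}\Big(|\nabla w|^2+(n-2)\big|\nabla|w|\big|^2\Big).$$
Apply this to $u$ and to $z=(u,\lambda N)$, where $\lambda^2=8m(n-1)$. By $|z|\ge u$ and (7),
$$-\frac d{dt}\int|z|^n\ \ge\ n\lambda^2\int u^{n-2}|\nabla N|^2\ \ge\ 2n(n-1)\int u^{n-2}|\nabla u|^2\ =\ -2\frac d{dt}\int u^n .$$
So $\int(2u^n-|z|^n)$ is nondecreasing in $t$, and its limit is $\mu^n$. At $t=0$ this gives
$$\int u^n\le\mu^n+\int\big(|z|^n-u^n\big).$$
Finally, $|N|\le u$ implies
$$|z|^n-u^n=(u^2+\lambda^2|N|^2)^{n/2}-u^n\le Cu^{n-2}|N|^2. \qquad ∎$$

## 5. Proof of the Theorem

**Claim.** *We have $B=1$. Moreover, if the $F_j$ are balanced, $\|F_j\|_p=1$ and $\|TF_j\|_n\to B$, then $F_j\to1$ in $L^p$.*

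Such sequences exist. Indeed, by truncation $B$ is approached by bounded functions, and these can be balanced by Lemmas 2 and 1(a).

For any such sequence, Proposition 3 gives $D(F_j)\to0$: let $j\to\infty$ and then $\varepsilon\to0$. Since $\|F_j\|_1\le\|F_j\|_p=1$, Proposition 4 gives
$$1\le B^n\le\liminf_j\|F_j\|_1^n\le1 .$$
So $B=1$ and $\|F_j\|_1\to1$. Then
$$\big\|\tfrac12(F_j+1)\big\|_p\ge\tfrac12\big(\|F_j\|_1+1\big)\to1,$$
and uniform convexity of $L^p$ gives $F_j\to1$. This proves the Claim.

**Part (ii).** By (4) and $B=1$, the function $h$ is an extremizer. By (3), so is $c\,h\circ L$.

**Part (iii).** The beta integral gives
$$\int_{\mathbb R^j}(1+|x|^2)^{-(\ell+1)/2}dx=\frac{|S^\ell|}{|S^{\ell-j}|}\qquad(j\le\ell),$$
where $|S^0|=2$. Hence $\|h\|_p^p=|S^d|/2$ and $\mathcal Rh(V+y)=\frac12|S^k|(1+|y|^2)^{-1/2}$. Integrating over $y\in V^\perp$,
$$A^{d+1}=\frac{\|\mathcal Rh\|_n^n}{\|h\|_p^n}=\Big(\frac{|S^k|}2\Big)^{d+1}\frac{|S^d|}{|S^k|}\Big(\frac2{|S^d|}\Big)^{k+1}=2^{k-d}\frac{|S^k|^d}{|S^d|^k}.$$

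**Part (i).** We show that every nonzero radial $f\ge0$ in $L^p$ has a dilate whose lift is balanced. By (3), dilating $f$ replaces $K_F$ by $g_\tau K_F$, where $g_\tau=\operatorname{diag}(\tau,\dots,\tau,\tau^{-d})$ and $\tau>0$. This set is $O(d)$-invariant. So the mean of $\xi\xi^{\mathsf T}/|\xi|^2$ over it is $\operatorname{diag}(\alpha,\dots,\alpha,\beta)$, where $d\alpha+\beta=1$ and
$$\beta=\frac1{\operatorname{vol}_n(K_F)}\int_{K_F}\frac{s^2}{\tau^{2n}|x|^2+s^2}\,dx\,ds .$$
By dominated convergence, $\beta$ passes continuously from $1$ to $0$ as $\tau$ goes from $0$ to $\infty$. For some $\tau$ we have $\beta=1/n$, and then the set is balanced.

Now balance each $f_j$ by a dilation $L_j$, and apply the Claim to the lifts of $\|h\|_pf_j^{L_j}$. They converge to $1$, the lift of $h$. By Lemma 1(b), $f_j^{L_j}\to h/\|h\|_p$.

**Part (iv).** Let $F_j$ be the lift of $\|h\|_pf_j$. Changing $F_j$ by $o(1)$ in $L^p$, we may assume that each $F_j$ is bounded. By Lemma 2 and the Claim, $F_j\circ g_j\to1$ for some $g_j\in SL(n)$. This remains true if $g_j$ is multiplied on the right by a rotation. By Gram–Schmidt we may therefore take $g_j$ upper triangular with positive diagonal. Such a matrix has the form (3) for an affine map $L_j$, so $f_j^{L_j}\to h/\|h\|_p$. ∎

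## Appendix: the constant is finite

For completeness we prove the known fact that $B<\infty$, or equivalently $A<\infty$. We use Lemma 2 and the Blaschke–Petkantschin change of variables [SW, Theorem 7.2.1]. For a Borel set $K\subset\mathbb R^n$ the latter states that
$$\operatorname{vol}_n(K)^m=c\int\int_{(K\cap E)^m}|\det(x_1,\dots,x_m)|^{n-m}\,dx_1\cdots dx_m\,dE,$$
with the determinant computed in $E$.

By monotone convergence we may assume $F$ is bounded. Take $K=K_F$. By (2), it suffices to prove
$$\mathbb E\,|\det(x_1,\dots,x_m)|^{n-m}\ge c\operatorname{vol}_m(Q)^{n-m}$$
for independent uniform points $x_i$ in a bounded set $Q\subset\mathbb R^m$ of positive volume. By Lemma 2 and scaling, assume that $Q$ is balanced and has volume $\kappa_m$.

Put $\theta_i=x_i/|x_i|$. Expanding the determinant gives
$$\mathbb E\det(\theta_1,\dots,\theta_m)^2=m!/m^m=:2\gamma .$$
This squared determinant is at most $1$, so it is at least $\gamma$ with probability at least $\gamma$. Choose $\rho$ with $m\rho^m=\gamma/2$. The probability that some $|x_i|<\rho$ is at most $\gamma/2$. Hence $|\det(x_1,\dots,x_m)|\ge\rho^m\sqrt\gamma$ with probability at least $\gamma/2$, which gives the bound. ∎

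## References

[BL] A. Baernstein II and M. Loss, *Some conjectures about $L^p$ norms of k-plane transforms*, Rend. Sem. Mat. Fis. Milano 67 (1997).

[BS] H. Busemann and E. G. Straus, *Area and normality*, Pacific J. Math. 10 (1960).

[C1] M. Christ, *Estimates for the k-plane transform*, Indiana Univ. Math. J. 33 (1984), 891–910.

[C2] M. Christ, *On extremals for a Radon-like transform*, arXiv:1106.0728.

[C3] M. Christ, *Extremizers of a Radon transform inequality*, arXiv:1106.0719.

[CL] E. Carlen and M. Loss, *Extremals of functionals with competing symmetries*, J. Funct. Anal. 88 (1990).

[D1] A. Drouot, *Best constant and value of extremizers for a k-plane transform inequality*, arXiv:1111.5061. Revised as *Sharp constant for a k-plane transform inequality*, Anal. PDE 7 (2014), 1237–1252.

[D2] A. Drouot, *Quantitative form of certain k-plane transform inequalities*, arXiv:1205.3251.

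[D3] A. Drouot, *Existence and non-existence of extremizers for certain k-plane transform inequalities*, arXiv:1412.4876.

[Dr1] S. W. Drury, *Generalizations of Riesz potentials and $L^p$ estimates for certain k-plane transforms*, Illinois J. Math. 28 (1984).

[Dr2] S. W. Drury, *$L^p$ estimates for certain generalizations of k-plane transforms*, Illinois J. Math. 33 (1989).

[F] T. C. Flock, *Uniqueness of extremizers for an endpoint inequality of the k-plane transform*, arXiv:1307.6551.

[FL] R. L. Frank and E. H. Lieb, *A new, rearrangement-free proof of the sharp Hardy–Littlewood–Sobolev inequality*, arXiv:1010.5821.

[Fo] J. Forster, *A linear lower bound on the unbounded error probabilistic communication complexity*, J. Comput. System Sci. 65 (2002).

[G] Y. Galanos, *Euler–Lagrange flow monotonicity for the Radon transform*, arXiv:2610.39818.

[Ga] R. J. Gardner, *The dual Brunn–Minkowski theory for bounded Borel sets: dual affine quermassintegrals and inequalities*, Adv. Math. 216 (2007).

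[Gr] E. L. Grinberg, *Isoperimetric inequalities and identities for k-dimensional cross-sections of convex bodies*, Math. Ann. 291 (1991).

[H] J. Hersch, *Quatre propriétés isopérimétriques de membranes sphériques homogènes*, C. R. Acad. Sci. Paris 270 (1970).

[MRS] S. Myroshnychenko, D. Ryabogin and C. Saroglou, *Star bodies with completely symmetric sections*, arXiv:1611.09443.

[OS] D. M. Oberlin and E. M. Stein, *Mapping properties of the Radon transform*, Indiana Univ. Math. J. 31 (1982).

[R] B. Rubin, *Norm estimates for k-plane transforms and geometric inequalities*, arXiv:1801.00186.

[S] P. Stein, *On a theorem of M. Riesz*, J. London Math. Soc. 8 (1933).

[SW] R. Schneider and W. Weil, *Stochastic and Integral Geometry*, Springer, 2008.
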